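\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Pd}{\mathbb P\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathsf E}

\title{Global existence for the liquid crystal flow\\ with large rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
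\begin{document}
\maketitle

\begin{abstract}
We prove that the hydrodynamic flow $(u,d)$ of nematic liquid crystals on $\R^n$, $n\ge2$, has a global solution, smooth for $t>0$, for every divergence free $u_0\in\BMO^{-1}$ and every measurable $d_0:\R^n\to S^2$. The solution lies in the scale invariant class in which Wang solved the problem for small data, and it obeys the same linear estimate. Every datum has infinitely many solutions in this class.
\end{abstract}

\section{Introduction}

For $n\ge2$, the simplified Ericksen--Leslie system for a velocity $u$ with values in $\R^n$, a director $d$ with values in $S^2\subset\R^3$, and a pressure $P$ reads
\begin{equation}\label{LC}
\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla P&=-\nabla\cdot(\nabla d\otimes\nabla d),\qquad \nabla\cdot u=0,\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d\qquad\text{in }\R^n\times(0,\infty),\\
(u,d)|_{t=0}&=(u_0,d_0).
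\end{aligned}
\end{equation}
Here $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$. We refer to Lin--Liu \cite{LL} for the model.

For data of finite energy, global weak solutions were found by Lin--Lin--Wang \cite{LLW} in dimension two, and by Lin--Wang \cite{LW} in dimension three when $d_0$ takes values in a hemisphere. Classical solutions can blow up \cite{HLLW,LLWWZ}, and weak solutions need not be unique \cite{GHL}.

For rough data, Wang \cite[Theorems 1.5 and 1.6]{W}, building on Koch--Tataru \cite{KT} and Koch--Lamm \cite{KL}, proved that \eqref{LC} has a unique small global solution if
\begin{equation}\label{small}
\|u_0\|_{\BMO^{-1}}+[d_0]_{\BMO}\le\epsilon_0,
\end{equation}
and a local solution if the localized norms are small. Later works in this direction, such as \cite{HW,Liu,Y}, also assume smallness.

Large critical data have recently been studied for the Navier--Stokes equation. Coiculescu--Palasek \cite{CP} constructed a datum in $\BMO^{-1}(\mathbb T^3)$ with two global solutions in the Koch--Tataru class; see \cite{MNY} for $\mathbb T^2$. Cheskidov--Dai--Palasek \cite{CDP} obtained non-uniqueness in this class from smooth data, and Dai \cite{Dai} proved a related result for MHD. Cheskidov--Hou \cite{CH} obtained global smooth periodic Navier--Stokes flows from data of infinite energy.

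In this paper we remove the assumption \eqref{small} from Wang's existence theorem, for both unknowns and in all dimensions. We first fix the spaces.

\begin{Definition}
For $0<R\le\infty$, let $[f]_{\BMO_R}$ be the supremum of the mean oscillations of $f$ over balls of radius at most $R$. For a distribution $u_0$, let $\|u_0\|_{\BMO_R^{-1}}=\inf\{[f]_{\BMO_R}:u_0=\nabla\cdot f\}$. For $0<T\le\infty$, put
$$
\|f\|_{Y_T}=\sup_{0<t<T}t\|f(t)\|_\infty+\sup_{x\in\R^n,\ 0<\rho^2<T}\rho^{-n}\int_0^{\rho^2}\!\!\int_{B(x,\rho)}|f|,
$$
$$
\|u\|_{Z_T}=\big\||u|^2\big\|_{Y_T}^{1/2},\qquad \|d\|_{X_T}=\|\nabla d\|_{Z_T}.
$$
The spaces $Y_T,Z_T,X_T$ are defined by the finiteness of these quantities, and the elements of $X_T$ are also required to be bounded. An infinite index is omitted.
\end{Definition}

These are the spaces of \cite{W}, with equivalent norms. Let $\mathbb P$ be the Leray projection, and set $\mathbb Sf(t)=\int_0^te^{(t-t')\Delta}f(t')\,dt'$ and $\mathbb Vf=\Pd\mathbb Sf$.

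\begin{Definition}
A solution of \eqref{LC} on $(0,T)$ is a pair $(u,d)\in Z_T\times X_T$ such that $|d|=1$ and
\begin{equation}\label{mild}
u=e^{t\Delta}u_0-\mathbb V[u\otimes u+\nabla d\otimes\nabla d],\qquad
d=e^{t\Delta}d_0+\mathbb S[|\nabla d|^2d-u\cdot\nabla d].
\end{equation}
\end{Definition}

Since $u$ and $\nabla d$ are bounded away from $t=0$, the usual parabolic bootstrap shows that a solution is smooth and classical for $t>0$. As $t\downarrow0$, we have $u(t)\to u_0$ in distributions and $d(t)\to d_0$ in $L^1_{\rm loc}$.

\begin{Theorem}[global existence]\label{global}
Let $n\ge2$. There is $C=C(n)$ such that, for every divergence free $u_0\in\BMO^{-1}(\R^n)$ and every measurable $d_0:\R^n\to S^2$, the problem \eqref{LC} has infinitely many global solutions $(u,d)\in Z\times X$ with
$$
\|u\|_Z+\|d\|_X\le C\big(1+\|u_0\|_{\BMO^{-1}}\big).
$$
\end{Theorem}

\begin{Theorem}[local existence]\label{local}
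Let $u_0$ be divergence free with $M=\|u_0\|_{\BMO_R^{-1}}<\infty$ for some $R>0$, and let $d_0:\R^n\to S^2$ be measurable. Then \eqref{LC} has infinitely many solutions on $(0,T)$ with $\|u\|_{Z_T}+\|d\|_{X_T}\le C(1+M)$, where $T=e^{-C(1+M)}R^2$ and $C=C(n)$.
\end{Theorem}

Under \eqref{small}, the contraction argument of \cite{W} bounds the solution by a multiple of the size of the data. Using Theorem \ref{global} when \eqref{small} fails, we obtain

\begin{Corollary}
For all data as in Theorem \ref{global}, there is a global solution with
$\|u\|_Z+\|d\|_X\le C(n)\big(\|u_0\|_{\BMO^{-1}}+[d_0]_{\BMO}\big)$.
\end{Corollary}

The class of data is optimal. Indeed, if \eqref{mild} has a solution of norm $A$ in $Z\times X$, then $e^{t\Delta}u_0\in Z$ by Lemma \ref{heat} below, and the characterization of $\BMO^{-1}$ in \cite{KT} gives $\|u_0\|_{\BMO^{-1}}\le C(A+A^2)$. We do not know whether the linear bound can be lowered to a square root for large data.

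Theorem \ref{global} also shows that the restriction to small solutions in Wang's uniqueness statement is necessary for every datum. We claim no energy inequality, and for smooth data our solutions need not be the classical one, so there is no conflict with blow-up. Our director is nonconstant even when $d_0$ is constant. Thus we make no claim about the Navier--Stokes equation itself.

The proof builds the solution from coarse to fine scales, that is, backward in time, out of three kinds of decaying waves.
\begin{itemize}
\item[(i)] The Reynolds stress of shear waves annihilates $u_0$. This mechanism and the symmetric potentials for the waves come from \cite{CP}. The decomposition of a stress into rank one pieces goes back to Nash \cite{N}.
\item[(ii)] The elastic stress of director waves annihilates the initial values of the shear waves, together with the low frequency errors. Sending those errors back to $t=0$ is in the spirit of the Lyapunov--Perron method.
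\item[(iii)] Director waves whose mean stress is a pressure steer the director to $d_0$. The steering is a martingale on $S^2$ along which the mean of $|d-d_0|^{1/2}$ contracts. Such martingales are known not to be determined by their limits (see e.g.\ \cite{JZ}), and the exponent below one recalls Aleksandrov's construction of inner functions \cite{A}.
\end{itemize}
To keep the Carleson norms finite we use a fixed ratio $L$ between consecutive frequencies. The shear waves then have amplitude $K\sim\sqrt{\|u_0\|_{\BMO^{-1}}\log L}$, while the director waves only need amplitude $\sqrt K$. Each wave amplifies errors by at most $e^{CK}$, and a small power of $L$ absorbs this loss.

Section 2 collects four lemmas. Section 3 constructs the approximate solution. Section 4 corrects it and proves Theorems \ref{global} and \ref{local}.

\section{Preliminary results}

The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $n$. Let $\phi\ge0$ be a mollifier supported in the unit ball, and let
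$$
\omega(x)=(1+|x|^2)^{-\frac{n+1}2},\qquad \kappa(x)=c\,e^{-\sqrt{1+|x|^2}},\qquad \int\kappa=1 .
$$
Write $\omega_r=r^{-n}\omega(\cdot/r)$, and likewise $\phi_r,\kappa_r$. Note that $\kappa\lesssim\omega$, and that $\omega_\rho*\omega_r\lesssim\omega_\rho$ for $r\le\rho$.

For a matrix field, $(\nabla\cdot G)_i=\partial_jG_{ij}$. The kernel of $e^{t\Delta}\Pd$ is $O(t^{-1/2}\omega_{\sqrt t})$, and each further space derivative gives a factor $t^{-1/2}$. The operator $\Pd$ is defined by duality on $L^1(\omega)$, a space that contains $\BMO$. We write $G\simeq G'$ if $\Pd G=\Pd G'$. A bounded $G$ satisfies $G\simeq0$ if it is a scalar function times $\Id$, or if $\nabla\cdot G=0$.

We use the pointwise quantities
$$
|f|_r'=\sum_{i=1}^3r^i|\nabla^if|,\qquad |f|_r=|f|+|f|_r'.
$$
A bounded function $\beta\ge0$ is \emph{$r$-regular} if $r^i|\nabla^i\beta|\le C\beta$ for $1\le i\le4$. Then $\beta(x)\le e^{C|x-y|/r}\beta(y)$, so $\beta$ is either positive or identically zero. Taking sums and decreasing $r$ preserve regularity with the same constant. Splitting the kernel at distance $r$ gives
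\begin{equation}\label{kernel}
|\Pd G|\lesssim r^{-1}\omega_r*\beta\qquad\text{if $|G|_r\le\beta$ and $\beta$ is $r$-regular.}
\end{equation}
For pairs $f=(f_1,f_2)$ and $W=(w,z)$, set
$$
\D f=(-\mathbb Vf_1,\mathbb Sf_2),\qquad \|W\|=\|w\|_Z+\|z\|_X+\|z\|_\infty,\qquad \fw=|w|+|\nabla z| .
$$
Convergence of $W$ will mean locally uniform convergence of $(w,z,\nabla z)$ on $\R^n\times(0,\infty)$.

\begin{Lemma}\label{heat}
Let $f\in Y$ and $W=\D f$. Then $\|W\|\lesssim\|f\|_Y$, and
\begin{equation}\label{tail}
\int_0^\tau\!\!\int\fw^2\omega\lesssim\|f\|_Y\int_0^\tau\!\!\int|f|\omega+\tau\|f\|_Y^2 .
\end{equation}
The operator $\D$ maps bounded subsets of $Y$ to relatively compact sets. If $f^j\to f$ a.e., $f^j$ is bounded in $Y$, and $\sup_j\int_0^\tau\!\int|f^j|\omega\to0$ as $\tau\to0$, then $\D f^j\to\D f$.
\end{Lemma}

\begin{proof}
The first estimate is \cite[Lemmas 3.1 and 4.1]{W}, the part on $\mathbb V$ being due to \cite{KT}. In particular $v=\mathbb Sf$ satisfies $\|v\|_\infty\lesssim\|f\|_Y$. Testing its equation with $\omega v$ gives
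$$
\int_0^\tau\!\!\int|\nabla v|^2\omega\le\|v\|_\infty\int_0^\tau\!\!\int|f|\omega+C\tau\|v\|_\infty^2 .
$$
(Apply this first to $f1_{t>t_0}$, bound $\|v\|_\infty$ by $C\|f\|_Y$, and use Fatou's lemma.) By a cutoff,
$\|\Pd v\|_{L^2(B(x,1))}\lesssim\|\nabla v\|_{L^2(B(x,3))}+\|v\|_\infty$.
This proves \eqref{tail}. Since $|f|\le\|f\|_Y/t$, the kernel bounds give local H\"older estimates for $(w,z,\nabla z)$, and hence compactness. For the last claim, the contribution of times in $(0,\tau)$ to $\D f^j(x,t)$ is uniformly small, and dominated convergence applies on $(\tau,t)$.
\end{proof}

The next lemma is a variant of the stopping time decompositions of BMO due to Carleson \cite{C} and Garnett--Jones \cite{GJ}; see also Lerner \cite{Le}. We need an exponent below one and control of the range.

\begin{Lemma}\label{sparse}
Let $f$ take values in a closed subset $E$ of a Euclidean space, with $[f]_{\BMO}\le M$. For $r\in2^{\mathbb Z}$ there are smooth maps $f^r$ into the convex hull of $E$, and $r$-regular functions $\sigma^r\lesssim M$, such that
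\begin{gather}
|f^r-f^{2r}|+{\rm dist}(f^r,E)+\sum_{i=1}^4r^i|\nabla^if^r|\le\sigma^r,\label{sp1}\\
\sum_{r\le\rho}\omega_\rho*(\sigma^r)^{1/8}\lesssim M^{1/8}\qquad(\rho>0).\label{sp2}
\end{gather}
In $L^1(\omega)$ we have $f^r\to f$ as $r\to0$, and $f^r-f^r(0)\to0$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
For a dyadic cube $Q$, let $\hat Q$ be its parent, $f_Q$ the mean of $f$, and $\varphi_Q(p)=|Q|^{-1}\int_Q|f-p|^{1/8}$. On the cubes of some large side, let $p_Q$ minimize $\varphi_Q$ over $E$. Going down, keep $p_Q=p_{\hat Q}$ if $\varphi_Q(p_{\hat Q})\le2\min_E\varphi_Q$, and otherwise take a minimizer. Subadditivity of $|\cdot|^{1/8}$ and Jensen's inequality give
\begin{equation}\label{pq}
|p_Q-f_Q|\lesssim\frac1{|Q|}\int_Q|f-f_Q|,\qquad
|p_Q-p_{\hat Q}|^{1/8}\le3\big(\varphi_Q(p_{\hat Q})-\varphi_Q(p_Q)\big).
\end{equation}
Letting the initial side tend to infinity along a diagonal subsequence, we obtain $p_Q\in E$ satisfying \eqref{pq} for all dyadic cubes. The second inequality telescopes to
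\begin{equation}\label{tel}
\sum_{Q\subsetneq Q_0}|p_Q-p_{\hat Q}|^{1/8}|Q|\le3|Q_0|\varphi_{Q_0}(p_{Q_0})\lesssim M^{1/8}|Q_0| .
\end{equation}
Put $o_Q=|p_Q-p_{\hat Q}|+\sum_{Q'}|p_Q-p_{Q'}|\lesssim M$, where $Q'$ runs over the cubes of the same size sharing a face with $Q$. Let $S_r$ be the sum of $r^n|p_Q-p_{Q'}|^{1/8}$ over such pairs of side $r$ in $3Q_0$. Each face splits into $2^{n-1}$ faces, so
$$
S_r\le\tfrac12S_{2r}+C\sum_{Q\subset3Q_0,\ {\rm side}(Q)=r}|p_Q-p_{\hat Q}|^{1/8}|Q|
$$
for $r<{\rm side}(Q_0)$. With \eqref{tel} this yields $\sum_{Q\subset Q_0}o_Q^{1/8}|Q|\lesssim M^{1/8}|Q_0|$. Now define, with sums over the cubes of side $r$ and center $x_Q$,
$$
f^r=\phi_r*\sum p_Q1_Q,\qquad \sigma^r(x)=C\Big(\sum o_Q^{1/8}\kappa\big(\tfrac{x-x_Q}r\big)\Big)^8 .
$$
The left side of \eqref{sp1} at $x$ is controlled by the $o_Q$ with $|x-x_Q|\lesssim r$, which proves \eqref{sp1}. Covering $\R^n$ by cubes of side comparable to $\rho$ gives \eqref{sp2}.

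By \eqref{pq}, $f^r\to f$ in $L^1_{\rm loc}$, and $\int_{B(x,1)}|f^r-f|\lesssim M$ for $r\le1$. By \eqref{pq}, \eqref{sp1} and the logarithmic growth of BMO averages, $|f^r(x)-f^r(0)|\lesssim M(|x|/r)^{1/2}$. Both limits follow.
\end{proof}

\begin{Lemma}\label{osc}
Let $\zeta\neq0$ be an eigenvector of a constant symmetric matrix $S$, and let $f,\nabla f$ be bounded. Then $f\cos(\lambda\zeta\cdot x)S\simeq G$, where $G$ is pointwise linear in $\nabla f$ and $|G|\lesssim|S||\nabla f|/(\lambda|\zeta|)$.
\end{Lemma}

\begin{proof}
After subtracting a multiple of $\Id$ we may assume $S\zeta=0$. The tensor
$$
\partial_l\Big[\frac{f\sin(\lambda\zeta\cdot x)}{\lambda|\zeta|^2}(S_{ij}\zeta_l-S_{il}\zeta_j)\Big]
$$
is divergence free, by antisymmetry in $j,l$. It equals $f\cos(\lambda\zeta\cdot x)S_{ij}-G_{ij}$ with $G$ as claimed.
\end{proof}

We end with the steering rule. Let $\e=(0,0,1)$ and $\mathbf i=(1,0,0)$. Identify $\R^2$ with $\e^\perp$, and let $q'$ be the projection of $q\in\R^3$ onto it. For $b\in\R^2$, define the antisymmetric matrix $\hat b$ by $\hat bq=q_3b-(b\cdot q)\e$. For $y\in\R^n$ and $|q|\le1$, put
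$$
\psi(y)=\frac1{2n}\sum_{i=1}^n\cos y_i,\quad v_1(q)=q',\quad v_2(q)=\max(0,-q_3)^4\,\mathbf i,\quad \Phi(q)=|q-\e|^{1/2}.
$$
For a function $g$ on the closed unit ball, let $\cE_jg(q)$ be the mean over $y\in[0,2\pi]^n$ of
$g\big(\exp(-\psi(y)\widehat{v_j(q)})q\big)$. The operators $\cE_1,\cE_2$ are monotone. They are bounded on the space of $C^{1/2}$ functions vanishing at $\e$.

\begin{Lemma}\label{steer}
There is $c>0$ such that $\cE_1\cE_2\Phi(q)\le(1-c)\Phi(q)+C(1-|q|)^{1/2}$ for $|q|\le1$.
\end{Lemma}

\begin{proof}
By H\"older continuity it suffices to consider $q\in S^2$. There $\Phi=(2-2q_3)^{1/4}$ is concave and decreasing in $q_3$. The distribution of $\psi$ is symmetric. Hence, if $q_3<0$, the rotation in $\cE_2$ multiplies the third coordinate, on average, by a number in $(0,1)$. So $\cE_2\Phi\le\Phi$ on $S^2$, with strict inequality at $-\e$.

If $q$ has geodesic distance $\theta\in(0,\pi)$ from $\e$, then $\cE_1\Phi(q)$ is the mean of $f(\theta-\psi\sin\theta)$, where $f(\theta)=(2\sin\frac\theta2)^{1/2}$ is strictly concave on $[0,2\pi]$. Thus $\cE_1\Phi(q)<\Phi(q)$. As $\theta\to0$, the ratio $\cE_1\Phi/\Phi$ tends to the mean of $(1-\psi)^{1/2}$, which is less than $1$. Finally, $v_1(-\e)=0$. Therefore the continuous function $\cE_1\cE_2\Phi/\Phi$ is less than $1$ on $S^2\setminus\{\e\}$, and so is its upper limit at $\e$.
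\end{proof}

\section{Construction of the approximate solution}

Let $M\ge\|u_0\|_{\BMO^{-1}}$. Let $C_1$ be a large integer, depending only on $n$, and set
$$
K=\lceil C_1(1+M)\rceil,\qquad \eps=2^{-C_1K},\qquad \delta=\eps^{1/2},\qquad \mu=\eps^{1/10}.
$$
The constants in the lemmas below do not depend on $C_1$. We write $A\lessapprox A'$ for $A\le e^{CK}A'$. For fixed $\gamma>\gamma'$, the bound $A\lessapprox\eps^\gamma A'$ implies $A\le\eps^{\gamma'}A'$ once $C_1$ is large. We impose finitely many conditions of this kind.

\medskip\noindent{\bf Scales.} For $k\in\mathbb Z$ let
$$
\ell_k=\lambda_k^{-1}=\eps^{3k},\qquad r_k=\eps^{-2}\ell_k=\eps\ell_{k-1},\qquad \tau_k=\eps^4\ell_k^2,\qquad I_k=(\tau_k,\tau_{k-1}] .
$$
Thus $\tau_{k-1}=\eps^{-2}\ell_k^2=\eps^2r_k^2$. The $k$-th wave has frequency $\lambda_k$, is modulated at scale $r_k$, and decays during $I_k$. On $I_k$ we write $s=\lambda_k^2t$. Choose smooth nonincreasing $\chi_k$, equal to $1$ for $t\le\tau_{k-1}/2$ and to $0$ for $t\ge\tau_{k-1}$, with $|\chi_k'|\lesssim\tau_{k-1}^{-1}$. Put
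$$
h_k(t)=\chi_k(t)e^{-\lambda_k^2(t-\tau_k)}\le2e^{-s}.
$$
Let $\Lambda$ consist of the $n^2$ unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$, of $\R^n$. Then $\sum_\Lambda\xi\otimes\xi=n\Id$, and there are linear forms $\gamma_\xi$ with $G=\sum_\Lambda\gamma_\xi(G)\xi\otimes\xi$ for all symmetric $G$. Put $J=n^2+3$. The indices $k=lJ+i$, $1\le i\le J$, form the \emph{block} $l$.

\medskip\noindent{\bf Data.} The Riesz transforms are bounded on BMO. Hence the symmetric tensor $F=\Delta^{-1}(\nabla u_0+\nabla u_0^T)$ satisfies $[F]_{\BMO}\lesssim M$ and $\Pd F=u_0$. Apply Lemma \ref{sparse} to $F$ and set
$$
G_l=F^{\ell_{lJ}}-F^{\ell_{(l-1)J}},\qquad \alpha_l=\sum_{\ell_{lJ}\le r\le\ell_{(l-1)J}}\sigma^r .
$$
Then $\alpha_l$ is $\ell_{lJ}$-regular, and
\begin{equation}\label{Gl}
\sum_{i=0}^4\ell_{lJ}^i|\nabla^iG_l|\lesssim\alpha_l\lesssim MC_1K\le K^2 .
\end{equation}
Apply the lemma also to $d_0$, with $E=S^2$. Let $p_k$ and $\sigma_k\lesssim1$ be the resulting approximation and majorant at scale $\ell_{k-1}$.

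\medskip\noindent{\bf The recursion.} Fix a multiple $k_0\le0$ of $J$, and $k_*\ge1$ with $k_*\equiv n^2+1\pmod J$. Later $k_0$ will tend to $-\infty$, and $k_*$ will be used to distinguish solutions. Let $\mathbf B$ be the set of $W=(w,z):\R^n\times(0,\infty)\to\R^n\times\R^2$ with $w,z,\nabla z$ continuous and $\|W\|\le\delta$. The construction depends on a given $W\in\mathbf B$, which will become the error.

For $k\le k_0$, let $O_k=\Id\in SO(3)$ and let $\beta_k,\Omega_k,\Gamma_k,R_k$ vanish. For $k=lJ+i>k_0$, first define
\begin{equation}\label{env}
\begin{gathered}
q_k=O_{k-1}^{-1}p_k,\qquad \nu_k=\alpha_l^{1/4}+2^{-|k-k_*|}+\mu\sum_{j=1}^J\beta_{k-j},\\
\beta_k=\nu_k+\alpha_l^{1/2}+\sigma_k+\big(\kappa_{r_k}*\Phi(q_k)\big)^2 .
\end{gathered}
\end{equation}
Next choose orthogonal unit vectors $\eta_k,\xi_k$ and amplitudes $a_k(x)\in\R$ and $b_{k,\xi}(x)\in\R^2$, $\xi\in\Lambda$, as follows. Amplitudes that are not mentioned are zero.
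\begin{itemize}
\item[(i)] If $i\le n^2$, then $\eta_k$ is the $i$-th element of $\Lambda$, and $a_k=2(C_2\alpha_l+\gamma_{\eta_k}(G_l))^{1/2}$.
\item[(ii)] If $i=n^2+1$, then $b_{k,\xi}=2(C_3\nu_k^2-\gamma_\xi(H_k))^{1/2}\,\mathbf i$, where $H_k=\sum_{j=k-J}^{k-1}(\Omega_j+R_j)$.
\item[(iii)] If $i=n^2+1+j$ with $j\in\{1,2\}$, then $b_{k,\xi}=\frac1{2n}v_j(q_k)$ for $\xi=e_1,\dots,e_n$.
\end{itemize}
The dimensional constants $C_2,C_3\ge1$ are chosen so that the first term under each root is at least twice the modulus of the second. Lemma \ref{bounds} shows that this is possible. At each point, the vectors $b_{k,\xi}$ are parallel. Put
\begin{gather*}
\Psi_k=\ell_ka_k\cos(\lambda_k\xi_k\cdot x)\eta_k,\qquad \Omega_k=-\nabla\Psi_k-\nabla\Psi_k^T,\qquad
\Theta_k=\sum_{\xi\in\Lambda}\cos(\lambda_k\xi\cdot x)b_{k,\xi},\\
\Gamma_k=\tfrac14a_k^2\,\eta_k\otimes\eta_k+\tfrac14\sum_{\xi\in\Lambda}|b_{k,\xi}|^2\xi\otimes\xi .
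\end{gather*}
On $I_k$, the leading parts of the velocity and of the director gradient will be
$$
V=\lambda_k^2h_k\Psi_k,\qquad B_j=-\lambda_kh_k\sum_{\xi\in\Lambda}(\xi\cdot e_j)\sin(\lambda_k\xi\cdot x)b_{k,\xi}\quad(1\le j\le n).
$$
On each $I_k$, either $V$ or $B$ vanishes. Both are set to zero for $t>\tau_{k_0}$. Define $\cL=(\cL_1,\cL_2)$, with summation over repeated space indices, by
\begin{align*}
(\cL_1W)_{ij}&=V_iw_j+w_iV_j+B_i\cdot\partial_jz+\partial_iz\cdot B_j,\\
\cL_2W&=|B|^2z-(B_j\cdot z)B_j-w_jB_j-V\cdot\nabla z .
\end{align*}
Let $\vartheta=\beta_k/(\beta_k+\eps^{1/4})$ on $I_k$. The step is completed by
\begin{equation}\label{reset}
(R_k,-c_k)=\phi_{r_k}*\int_{I_k}\vartheta\cL W\,dt,\qquad O_k=O_{k-1}\exp(\hat c_k)\exp(\hat\Theta_k).
\end{equation}
Note that $R_k$ is symmetric. We shall use the notation
$$
[W](t)=\sqrt t\,\|w(t)\|_\infty+\sqrt t\,\|\nabla z(t)\|_\infty+\|z(t)\|_\infty .
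$$

\begin{Lemma}\label{bounds}
The recursion is well defined, $\nu_k$ and $\beta_k$ are $r_k$-regular, and
\begin{gather}
\beta_k\lesssim K,\qquad |q_k-\e|\lesssim\beta_k,\qquad |q_k|_{r_k}'+|O_{k-1}|_{r_k}'\le\delta\beta_k,\label{b1}\\
|a_k|_{r_k}+|b_{k,\xi}|_{r_k}+|\Omega_k|_{\ell_k}\lesssim\beta_k,\qquad |b_{k,\xi}|\lesssim\sqrt K,\label{b2}\\
|c_k|_{r_k}\le\mu\beta_k,\qquad |R_k|_{r_k}\le\mu^2\beta_k^2,\qquad |O_k|_{\ell_k}'\lessapprox\beta_k.\label{b3}
\end{gather}
In case {\rm(ii)}, $|b_{k,\xi}|$ is comparable to $\nu_k$. For every pair $\tilde W$,
\begin{equation}\label{Lb}
|\cL\tilde W|\lesssim K\beta_k\lambda_k^2s^{-1/2}e^{-s}[\tilde W](t)\qquad\text{on }I_k .
\end{equation}
\end{Lemma}

\begin{proof}
We use induction on $k$. Each summand in \eqref{env} is $r_k$-regular, and the regularity constant does not grow under addition. By \eqref{Gl} and the smallness of $\mu K$, we have $\nu_k\lesssim\sqrt K$ and $\beta_k\lesssim K$. The inductive hypothesis and \eqref{sp1} give
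$$
|q_k|_{r_k}'+|O_{k-1}|_{r_k}'\lessapprox\eps(\beta_{k-1}+\sigma_k)\le\eps^{9/10}\beta_k .
$$
Since $\beta_{k-1}+\sigma_k$ is regular at the scale $\ell_{k-1}=r_k/\eps$, the first inequality also implies $|\Phi(q_k)-\kappa_{r_k}*\Phi(q_k)|\le\beta_k^{1/2}$. This proves \eqref{b1}.

In case (i), \eqref{Gl} determines $C_2$ and gives $|a_k|_{r_k}+|\Omega_k|_{\ell_k}\lesssim\alpha_l^{1/2}$. In case (ii), all nonzero $\Omega_j$ in $H_k$ belong to block $l$. Hence
$$
|H_k|_{r_k}\lesssim\alpha_l^{1/2}+\mu^2\sum_{j=1}^J\beta_{k-j}^2\le\nu_k^2 .
$$
This determines $C_3$ and gives $|b_{k,\xi}|_{r_k}\lesssim\nu_k\lesssim|b_{k,\xi}|$. In case (iii), use \eqref{b1} and $|v_j(q)|\lesssim|q-\e|\le2$. So \eqref{b2} holds, and \eqref{Lb} follows.

By \eqref{reset} and \eqref{Lb},
$$
|c_k|_{r_k}+|R_k|_{r_k}\lessapprox\delta\min(\beta_k,\eps^{-1/4}\beta_k^2),
$$
which gives the first two bounds in \eqref{b3}. The exponential has bounded derivatives on antisymmetric matrices, so the chain rule gives the third. Its constant is independent of $k$, because $O_{k-1}$ enters only through \eqref{b1}.
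\end{proof}

The next lemma shows that the waves are sparse and that the steering succeeds.

\begin{Lemma}\label{carleson}
For all $\rho>0$,
\begin{equation}\label{carl}
\sum_{k:\ \tau_k<\rho^2}\omega_\rho*\beta_k^{1/2}\lesssim K^{1/2}.
\end{equation}
Moreover, $\sum_{k\ge j}\int\beta_k^{1/2}\omega\to0$ as $j\to\infty$, uniformly in $W\in\mathbf B$ and $k_0$.
\end{Lemma}

\begin{proof}
Fix $x_0$ and write $\E f=\omega_\rho*f(x_0)$. Let $l_1$ be the least integer with $l_1J\ge k_0$ and $\ell_{l_1J}\le\rho$. At most $J+1$ nonzero terms of \eqref{carl} precede block $l_1$, and each is $O(K^{1/2})$. For $l\ge l_1$ define, with sums over block $l$,
\begin{gather*}
\mathsf x_l=\E\Phi(q_{lJ+1}),\qquad \mathsf y_l=\sum_k\E\beta_k^{1/2},\qquad \mathsf n_l=\mathsf f_l+\mu^{1/2}(\mathsf y_l+\mathsf y_{l-1}),\\
\mathsf f_l=\sum_k\E\big(\alpha_l^{1/8}+\alpha_l^{1/4}+\sigma_k^{1/2}+|p_{k+1}-p_k|^{1/2}+2^{-|k-k_*|/2}\big),
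\end{gather*}
and define $\mathsf y_{l_1-1}$ by the same formula. The numbers $\mathsf f_l$ do not depend on $W$ or $k_0$. We have $\sum_{l\ge l_1}\mathsf f_l\lesssim K^{1/2}$. Indeed, $\alpha_{l_1}$ is bounded by \eqref{Gl}, and for the other terms we use \eqref{sp1}, \eqref{sp2}, subadditivity, and $\alpha_l^{1/4}\lesssim K^{1/4}\alpha_l^{1/8}$.

By \eqref{reset} and \eqref{b3},
$$
q_{k+1}=\exp(-\hat\Theta_k)q_k+O(\mu\beta_k+|p_{k+1}-p_k|).
$$
In cases (i) and (ii), $|\Theta_k|\lesssim\nu_k$, and so $\E\Phi(q_{k+1})\le\E\Phi(q_k)+C\mathsf n_l$.

In case (iii), $\Theta_k=\psi(\lambda_kx)v_j(q_k)$. On a period cell of side $2\pi\ell_k$, the function $q_k$ varies by $O(\eps^2\beta_k)$ and the weight by a factor $1+O(\eps^3)$. For $g\in\{\Phi,\cE_2\Phi\}$ we also have $g(\exp(-\hat\Theta_k)q_k)\lesssim\Phi(q_k)\lesssim\beta_k^{1/2}$. Freezing $q_k$ and the weight on each cell, we get
$$
\E g(q_{k+1})\le\E(\cE_jg)(q_k)+C\mathsf n_l .
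$$
Chain these inequalities through the block, and apply Lemma \ref{steer} with $1-|q_k|\le\sigma_k$. This gives
$$
\mathsf x_{l+1}\le(1-c)\mathsf x_l+C\mathsf n_l,
$$
and also $\E\Phi(q_k)\lesssim\mathsf x_l+\mathsf n_l$ within the block. Since $\omega_\rho*\kappa_{r_k}\lesssim\omega_\rho$, \eqref{env} now yields $\mathsf y_l\lesssim\mathsf x_l+\mathsf n_l$. As $\mu$ is small, the quantity $\mathsf z_l=\mathsf x_l+\mu^{1/4}\mathsf y_{l-1}$ satisfies
$$
\mathsf z_{l_1}\lesssim1,\qquad \mathsf z_{l+1}\le(1-c/2)\mathsf z_l+C\mathsf f_l,\qquad \mathsf y_l\lesssim\mathsf z_l+\mathsf f_l .
$$
Hence $\mathsf y_l\lesssim(1-c/2)^{l-l_1}+\sum_{j=l_1}^l(1-c/2)^{l-j}\mathsf f_j$. Summation gives \eqref{carl}. For $\rho=1$ and $x_0=0$ we have $l_1=0$, and this summable majorant is independent of $W$ and $k_0$.
\end{proof}

All errors will be measured by one function. Set $\beta_k^*=\sum_{j\le k}(r_k/r_j)\,\omega_{r_j}*\beta_j$, so that $\beta_k\lesssim\beta_k^*\lesssim K$. Define
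$$
\Pi=(\beta_k^{1/2}+\beta_k^*)\big(\lambda_k^2s^{-1/2}e^{-s/2}+\tau_{k-1}^{-1}\big)\quad\text{on }I_k .
$$
The second factor is $O(1/t)$ and has bounded integral over $I_k$. Use Lemma \ref{carleson} together with $\omega_\rho*\omega_{r_j}\lesssim\omega_\rho$ for $r_j\le\rho$, and $\beta_j\lesssim K$ for the other $j$. This gives
\begin{equation}\label{Pi}
\|\Pi\|_Y\lessapprox1,\qquad \pi(\tau):=\tau+\sup_{W,k_0}\int_0^\tau\!\!\int\Pi\,\omega\to0\quad(\tau\to0).
\end{equation}

Let $\Sigma_k=\sum_{j\le k}(\Omega_j+\Gamma_j+R_j)$. The approximate solution is given on $I_k$, $k>k_0$, by
$$
\bar\Sigma=\Sigma_{k-1}+h_k\Omega_k+h_k^2\Gamma_k+\chi_kR_k,\quad \bar u=\Pd\bar\Sigma,\quad
\bar O=O_{k-1}\exp(\chi_k\hat c_k)\exp(h_k\hat\Theta_k),
$$
and by $\bar\Sigma=0$, $\bar O=\Id$ for $t>\tau_{k_0}$. These fields are continuous across the times $\tau_k$. Put
\begin{equation}\label{ansatz}
u=\bar u+w,\qquad d=\bar Om,\qquad m=z+\sqrt{1-|z|^2}\,\e .
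\end{equation}
Finally, define $\cR g=g+\chi_k'\,\phi_{r_k}*\int_{I_k}g\,dt$ on $I_k$. By \eqref{reset},
\begin{equation}\label{RL}
\cR\vartheta\cL W=\vartheta\cL W+\chi_k'(R_k,-c_k)\qquad\text{on }I_k .
\end{equation}

\begin{Lemma}\label{error}
The pair \eqref{ansatz} satisfies
\begin{equation}\label{size}
\|u\|_Z+\|d\|_X\lesssim K,\qquad |u|^2+|\nabla d|^2\lessapprox\fw^2+\Pi,\qquad \big\||\nabla d|-|B|\big\|_Z\lessapprox\delta .
\end{equation}
There is a remainder $\cN=\cN[W]$ with
\begin{equation}\label{N}
|\cN|\le C\fw^2+e^{CK}\eps^{5/8}\Pi
\end{equation}
and with the following property. If
\begin{equation}\label{fix}
W=\D(\cR\vartheta\cL W+\cN),
\end{equation}
then $(u,d)$ is a global solution with data $(u_0-\Pd F^{\ell_{k_0-J}},d_0)$.
\end{Lemma}

\begin{proof}
We work on $I_k$ and often drop the index $k$. For $t>\tau_{k_0}$, only terms of size $O(\fw^2)$ occur.

\emph{Step 1: sizes.} Let $A_j=\bar O^{-1}\partial_j\bar O$, $A_0=\bar O^{-1}\partial_t\bar O$, and $Q=O_{k-1}\exp(\chi\hat c)$. Then
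$$
A_j=e^{-h\hat\Theta}Q^{-1}(\partial_jQ)e^{h\hat\Theta}+\int_0^1e^{-\theta h\hat\Theta}\,h\,\partial_j\hat\Theta\,e^{\theta h\hat\Theta}d\theta,
\qquad A_0=h'\hat\Theta+\chi'e^{-h\hat\Theta}\hat c\,e^{h\hat\Theta}.
$$
Here $h\partial_j\Theta-B_j$ involves only derivatives of the amplitudes, and $\hat B_j$ commutes with $\hat\Theta$. Lemma \ref{bounds} therefore gives
$$
|A_j-\hat B_j|\lessapprox\beta/r,\qquad |\nabla(A_j-\hat B_j)|\lessapprox\beta(r^{-2}+\lambda h/r)\lessapprox\eps^2\Pi .
$$
Also $\partial_jB_j=-\lambda^2h\Theta+O(\lambda h\beta/r)$, and $e^{-\lambda^2(t-\tau_k)}\le\eps^2$ where $\chi'\ne0$. Hence
\begin{equation}\label{divA}
|\partial_jA_j-A_0+\chi'\hat c|\lessapprox\eps^2\Pi .
\end{equation}
Since $\eta_k\perp\xi_k$,
$$
\Pd\Omega_k=-\Delta\Psi_k+\nabla(\nabla\cdot\Psi_k)=\lambda^2\Psi_k+O(\beta/r).
$$
From $\beta_j\le\mu^{j-k}\beta_k$ for $j\le k$ we obtain
\begin{equation}\label{coarse}
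\sum_{j<k}\lambda_j^i\beta_j+\sum_{j\le k}r_j^{-i}\beta_j\lesssim r_k^{-i}\beta_k\qquad(i=1,2).
\end{equation}
Applying \eqref{kernel} to $\Gamma_j$ and $R_j$, we conclude that $|\bar u-V|\lessapprox\beta_k^*/r$. Thus
$\fa=|V|+|B|$ and $\fe=|\bar u-V|+\sum_{j=1}^n|A_j-\hat B_j|$ satisfy
\begin{equation}\label{ae}
\fa^2\lesssim K^{3/2}\beta^{1/2}\lambda^2h^2\lessapprox\Pi,\qquad \fe^2\lessapprox\eps^2\Pi .
\end{equation}
In particular $\|\fa\|_Z\lesssim K$, by \eqref{carl}. With $D_j=\partial_j+A_j$, we have $\partial_jd=\bar OD_jm$ and
\begin{equation}\label{Dm}
D_jm=B_j+\partial_jz-(B_j\cdot z)\e+O(\fe+|z|\fw+|z|^2\fa).
\end{equation}
Now \eqref{size} follows. Below, a term is called \emph{admissible} if it obeys the bound \eqref{N}. By \eqref{ae} and $|z|\le\delta$, every term of size $O(\fw^2+\fe^2+\fa\fe+|z|^2\fa^2)$ is admissible.

\emph{Step 2: the velocity.} The first equation of \eqref{LC}, in projected form, is
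$$
(\partial_t-\Delta)w=-\Pd\big[u\otimes u+\nabla d\otimes\nabla d+(\partial_t-\Delta)\bar\Sigma\big].
$$
By \eqref{Dm}, $u\otimes u+\nabla d\otimes\nabla d$ equals $S+\cL_1W$ up to admissible terms, where $S_{ij}=V_iV_j+B_i\cdot B_j$. The tensor $S-2\lambda^2h^2\Gamma$ is a finite sum of terms
\begin{equation}\label{modes}
\lambda^2h^2f\cos(\lambda\zeta\cdot x)S',\qquad |f|_r\lesssim\beta^2 .
\end{equation}
In these terms, either $S'=\eta_k\otimes\eta_k$ and $\zeta=2\xi_k$, or $S'=\xi\otimes\tilde\xi+\tilde\xi\otimes\xi$ and $\zeta=\xi\pm\tilde\xi\ne0$ with $\xi,\tilde\xi\in\Lambda$. In both cases $\zeta$ is an eigenvector of $S'$. Lemma \ref{osc} replaces these terms by equivalent ones that are $\lessapprox\eps^2\Pi$. Further, $|(\Delta+\lambda^2)\Omega_k|\lesssim\lambda\beta/r$, so \eqref{coarse} gives
$$
\big|(\partial_t-\Delta)\bar\Sigma+2\lambda^2h^2\Gamma-\chi'R\big|\lessapprox\eps^2\Pi .
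$$
The bracket is therefore equivalent to $\cL_1W+\chi'R$ plus an admissible term.

\emph{Step 3: the director.} The second equation of \eqref{LC} is
$$
m_t-\Delta m=2A_j\partial_jm+(\partial_jA_j-A_0)m+A_jA_jm+|Dm|^2m-u_jD_jm .
$$
Since $|m|=1$, the difference of the two sides is always orthogonal to $m$. As $m_3>0$, it suffices to solve the projection onto $\R^2$. By \eqref{divA}, \eqref{Dm} and $V_jB_j=0$, the projections of the five terms on the right are, up to admissible terms,
$$
0,\qquad-\chi'c,\qquad-(B_j\cdot z)B_j,\qquad|B|^2z,\qquad-w_jB_j-V\cdot\nabla z .
$$
Their sum is $\cL_2W-\chi'c$. Since $(1-\vartheta)\beta\le\eps^{1/8}\beta^{1/2}$, the term $(1-\vartheta)\cL W$ is admissible by \eqref{Lb}. Let $\cN$ be its sum with the admissible terms of Steps 2 and 3. By \eqref{RL}, equation \eqref{fix} implies both differential equations for $t>0$. It also implies their Duhamel forms starting from any $\tau_k$, because all right hand sides are bounded for $t\ge\tau_k$.

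\emph{Step 4: the data.} Modulo multiples of $\Id$, the tensors $\Gamma_k$ of type (i) in block $l$ add up to $G_l$, the one of type (ii) is $-H_k$, and those of type (iii) vanish. Hence, for $k=(l+1)J$,
$$
\Sigma_k\simeq F^{\ell_{lJ}}-F^{\ell_{k_0-J}}+R_{k-2}+R_{k-1}+R_k .
$$
By Lemmas \ref{sparse}, \ref{bounds} and \ref{carleson}, the right side tends to $F-F^{\ell_{k_0-J}}$ in $L^1(\omega)$. For $f\in Y$ and $\tau\le 1$ we have $\|\mathbb Sf(\tau)\|_{L^1(\omega)}\lesssim\int_0^\tau\!\int|f|\omega$, which tends to $0$ with $\tau$. So $z(\tau_k)$ and the potential of $w(\tau_k)$ tend to $0$ in $L^1(\omega)$. Finally,
$$
|d(\tau_k)-p_{k+1}|=|m(\tau_k)-q_{k+1}|\lesssim|z(\tau_k)|+\beta_{k+1},
$$
and thus $d(\tau_k)\to d_0$ in $L^1(\omega)$. Letting $l\to\infty$ in the Duhamel formulas gives \eqref{mild} with the stated data.
\end{proof}

\section{Proof of Theorems \ref{global} and \ref{local}}

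It remains to solve \eqref{fix}. The operator $\cL$ is large on infinitely many intervals $I_k$. The operator $\cR$ prevents the amplifications on different intervals from multiplying.

\begin{Lemma}\label{linear}
Fix $W\in\mathbf B$, and hence $\cL$ and $\vartheta$. For $f\in Y$, the equation
\begin{equation}\label{lin}
\tilde W=\D(\cR\vartheta\cL\tilde W+f)
\end{equation}
has a unique solution with $\sup_t[\tilde W](t)<\infty$. It satisfies $|\cR\vartheta\cL\tilde W|\lessapprox\|f\|_Y\Pi$.
\end{Lemma}

\begin{proof}
Let $\cG$ be the Banach space of pairs $g$ that vanish for $t>\tau_{k_0}$, with norm
$$
\|g\|_\cG=\sup_k\sup_{\R^n\times I_k}\ell_k^2s^{3/4}e^{s/2}|g| .
$$
Put $g_k=1_{I_k}g$. Then $\|g_k\|_Y+\|\cR g_k\|_Y\lesssim\|g\|_\cG$. Define $\D^0g=\D g_k$ on $I_k$, and $\D^1g=\sum_j\D\cR g_j-\D^0g$.

\emph{Step 1: different intervals.} We claim that
\begin{equation}\label{decay}
[\D\cR g_j](t)\lesssim\min(1,r_j/\sqrt t)\,\|g\|_\cG .
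\end{equation}
For $t\le r_j^2$ this follows from Lemma \ref{heat}. For $t>r_j^2$, replacing $e^{(t-t')\Delta}$ by $e^{t\Delta}$ in the Duhamel integral costs $O(\tau_{j-1}/t)\|g\|_\cG$. Since $\int\chi_j'=-1$, what remains is the heat evolution of $\bar g-\phi_{r_j}*\bar g$, where $\bar g=\int g_j\,dt$ is bounded by $C\|g\|_\cG$. Moving the difference onto the kernel gains the factor $r_j/\sqrt t$. This proves \eqref{decay}.

In particular, the series defining $\D^1$ converges and $[\sum_j\D\cR g_j]\lesssim\|g\|_\cG$. On $I_k$, the terms with $j<k$ vanish. Since $r_{k+1}=\eps\ell_k$, the terms with $j>k$ contribute $O(\min(1,\eps s^{-1/2}))\|g\|_\cG$. The term $\D(\cR g_k-g_k)$ vanishes for $s<\eps^{-2}/2$. Therefore
$[\D^1g]\lesssim\eps^{1/2}(s^{-1/4}+s^{1/2})\|g\|_\cG$, and \eqref{Lb} gives
\begin{equation}\label{off}
\|\vartheta\cL\D^1\|_{\cG\to\cG}\lessapprox\eps^{1/2}.
\end{equation}

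\emph{Step 2: one interval.} We claim that
\begin{equation}\label{diag}
\|(\Id-\vartheta\cL\D^0)^{-1}\|_{\cG\to\cG}\lessapprox1 .
\end{equation}
On each $I_k$, the equation $g=g^0+\vartheta\cL\D^0g$ is a linear Volterra equation with a weakly singular kernel, so it has a unique bounded solution. To estimate it, rescale to $\ell_k=1$, so that time is $s$.

Let $(w,z)$ solve the homogeneous system
$$
(\partial_s-\Delta)w=-\Pd\big(\vartheta\cL_1(w,z)\big),\qquad(\partial_s-\Delta)z=\vartheta\cL_2(w,z),
$$
with data $(-\Pd f_1,f_2)$ at time $s'$, where $|f_1|,|f_2|\le1$. We show that
\begin{equation}\label{prop}
N(s):=\|w\|_\infty+\|\nabla z\|_\infty+\sqrt K\|z\|_\infty\lessapprox1+(s-s')^{-1/2}.
\end{equation}
The coefficients are $O(K)$. So Duhamel iteration gives \eqref{prop} up to the time $s_1=s'+cK^{-2}$, and it also gives $\|w(s_1)\|_{C^{1/2}}\lessapprox1$. For $s>s_1$ there are two cases.

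Suppose $V=0$. Then $|B|\lesssim\sqrt Ke^{-s}$, so $|\cL(w,z)|\lesssim\sqrt Ke^{-s}N$, and
$$
N(s)\lesssim N(s_1)+\int_{s_1}^s\big(\sqrt K(s-\theta)^{-1/2}+K\big)e^{-\theta}N(\theta)\,d\theta .
$$
The part with $s-\theta\le c/K$ is absorbed by $\sup_{[s_1,s]}N$. On the remaining part the kernel is $O(Ke^{-\theta})$. Gronwall's inequality gives $N(s)\lessapprox N(s_1)$.

Suppose $B=0$, and put $U=\vartheta V$, so that $\|U(s)\|_{C^2}\lesssim Ke^{-s}$. We have $\nabla\cdot w=0$, and $(\Id-\mathbb P)\nabla\cdot G$ is unchanged when $G$ is transposed. Hence
\begin{align*}
(\partial_s+U\cdot\nabla-\Delta)w&=-w\,\nabla\cdot U-w\cdot\nabla U+2(\Id-\mathbb P)\nabla\cdot(U\otimes w),\\
(\partial_s+U\cdot\nabla-\Delta)z&=0 .
\end{align*}
Splitting into low and high frequencies shows that
$\|(\Id-\mathbb P)\nabla\cdot G\|_{C^{1/2}}\lesssim\|G\|_\infty+\|\nabla\cdot G\|_{C^{1/2}}$.
Since $\nabla\cdot(U\otimes w)=w\cdot\nabla U$, the first right hand side is bounded in $C^{1/2}$ by $CKe^{-s}\|w\|_{C^{1/2}}$. By the maximum principle, the propagator of $\partial_s+U\cdot\nabla-\Delta$ has norm at most $C\exp(C\int\|\nabla U\|_\infty)$ on $L^\infty$ and on $W^{1,\infty}$, where the integral is over the time interval concerned. By interpolation the same holds on $C^{1/2}$. This bounds $z$. Gronwall's inequality for $\exp(-C\int_{s_1}^s\|\nabla U\|_\infty)\|w(s)\|_{C^{1/2}}$ gives $\|w(s)\|_{C^{1/2}}\lessapprox1$. Thus \eqref{prop} holds in both cases.

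Now let $\|g^0\|_\cG\le1$. By Duhamel's principle and \eqref{prop}, the quantity $N$ for $\D^0g$ is
$$
\lessapprox\int_0^s\big(1+(s-\theta)^{-1/2}\big)\theta^{-3/4}e^{-\theta/2}d\theta\lesssim1+s^{-1/4}.
$$
So $|g-g^0|\lessapprox(1+s^{-1/4})e^{-s}$, which proves \eqref{diag}.

\emph{Step 3: conclusion.} By \eqref{Lb} and Lemma \ref{heat}, $\|\vartheta\cL\D f\|_\cG\lessapprox\|f\|_Y$. By \eqref{off}, \eqref{diag} and a Neumann series, the equation
\begin{equation}\label{geq}
g=\vartheta\cL(\D^0g+\D^1g+\D f)
\end{equation}
has a unique solution in $\cG$, and $\|g\|_\cG\lessapprox\|f\|_Y$. Put $\tilde W=\sum_j\D\cR g_j+\D f$. Then $[\tilde W]\lessapprox\|f\|_Y$ and $g=\vartheta\cL\tilde W$. From \eqref{Lb} and the regularity of $\beta_k$ we get $|\cR g|\lessapprox\|f\|_Y\Pi$. So $\cR g\in Y$, the series equals $\D\cR g$, and \eqref{lin} holds. Conversely, if $\tilde W$ solves \eqref{lin} and $[\tilde W]$ is bounded, then $\vartheta\cL\tilde W\in\cG$ solves \eqref{geq}. This gives uniqueness.
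\end{proof}

\begin{Lemma}\label{fixed}
Equation \eqref{fix} has a solution in the set
$$
\mathbf B_0=\Big\{W\in\mathbf B:\ \int_0^\tau\!\!\int\fw^2\omega\le\pi(\tau)\ \text{ for }0<\tau\le1\Big\}.
$$
\end{Lemma}

\begin{proof}
The set $\mathbf B_0$ is nonempty and convex, and it is closed by Fatou's lemma. For $W\in\mathbf B_0$, let $\mathbb TW$ be the solution of \eqref{lin} with $f=\cN[W]$. By \eqref{Pi} and \eqref{N}, $\|\cN\|_Y\lessapprox\eps^{5/8}$. Lemma \ref{linear} then shows that $\mathbb TW=\D\tilde f$ with
\begin{equation}\label{ft}
\|\tilde f\|_Y\lessapprox\eps^{5/8},\qquad|\tilde f|\le C\fw^2+\Pi .
\end{equation}
By Lemma \ref{heat}, $\|\mathbb TW\|\le\delta$, and the right side of \eqref{tail} for $\tilde f$ is $O(\delta\pi(\tau))$. So $\mathbb T$ maps $\mathbf B_0$ into a compact subset of itself.

To prove continuity, let $W^j\to W$ in $\mathbf B_0$. By induction on $k$ and dominated convergence, all functions in the recursion converge pointwise. By Lemma \ref{bounds} they converge in $C^2_{\rm loc}$, with uniform bounds for each $k$. Hence $\bar u$, $\vartheta$, the coefficients of $\cL$, and $\cN$ converge almost everywhere. Suppose that a subsequence of $\mathbb TW^j$ converges to $\tilde W$. The corresponding forcings converge a.e., and $\int_0^\tau\!\int|\tilde f^j|\omega\lesssim\pi(\tau)$ by \eqref{ft}. By Lemma \ref{heat}, $\tilde W$ solves the equation defining $\mathbb TW$. Uniqueness gives $\tilde W=\mathbb TW$. So $\mathbb T$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point.
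\end{proof}

\noindent{\bf Proof of Theorem \ref{global}.}
Fix $C_1$ so large that the preceding lemmas hold. Then $K\le C(n)(1+M)$ with $M=\|u_0\|_{\BMO^{-1}}$. For each $k_0$, Lemmas \ref{error} and \ref{fixed} give a global solution with data $(u_0-\Pd F^{\ell_{k_0-J}},d_0)$ such that
$$
\|u\|_Z+\|d\|_X\lesssim K,\qquad\int_0^\tau\!\!\int(|u|^2+|\nabla d|^2)\omega\lessapprox\pi(\tau)\quad(\tau\le1).
$$
These bounds are independent of $k_0$. Let $k_0\to-\infty$. By Lemma \ref{sparse}, $e^{t\Delta}\Pd F^{\ell_{k_0-J}}\to0$ locally uniformly. By Lemma \ref{heat}, a subsequence of the solutions converges, and the limit satisfies \eqref{mild} with data $(u_0,d_0)$. The bound in $Z\times X$ passes to the limit.

It remains to show that infinitely many solutions arise as $k_*$ varies. The index $k=k_*$ is of type (ii) and $\nu_k\ge1$, so ${\rm tr}\,\Gamma_k\gtrsim1$. One integration by parts shows that the integrals of the terms \eqref{modes} against $\phi$ are $\lessapprox\eps^2\lambda_k^2h_k^2$. Hence $\int_{I_k}\int\phi|B|^2\gtrsim1$. By the last estimate in \eqref{size},
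$$
\int_{I_{k_*}}\!\int_{B(0,1)}|\nabla d|^2\ge c>0,
$$
with $c$ independent of $k_0$ and $k_*$. This survives the limit $k_0\to-\infty$. For any fixed $d\in X$, however, the left side tends to $0$ as $k_*\to\infty$. Thus infinitely many of our solutions are distinct, even after restriction to any given interval $(0,T)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{local}.}
By scaling we may take $R=1$. Write $u_0=\nabla\cdot f$ with $[f]_{\BMO_1}\lesssim M$, and put $v_0=\phi*u_0$. Then $v_0$ is divergence free and $\|v_0\|_\infty\lesssim M$. The Lipschitz constant of $\phi*f$ is $O(M)$, and so are the integrals of $|f-\phi*f|$ over unit balls. Hence $\|u_0-v_0\|_{\BMO^{-1}}\le CM$.

Carry out the construction for $(u_0-v_0,d_0)$, with $CM$ in place of $M$. Put $T=\eps^2\ge e^{-C(1+M)}$ and $v=1_{t\le T}\,e^{t\Delta}v_0$. Add $v$ to $\bar u$ in \eqref{ansatz} and in the nonlinear terms, and add $T^{-1}1_{t\le T}$ to $\Pi$. Then \eqref{Pi} still holds. Since $|v|^2\lessapprox\eps^2\Pi$, so does \eqref{ae}, and all subsequent estimates are unchanged. As $v$ solves the heat equation for $t<T$, the resulting pairs are solutions on $(0,T)$ with data $(u_0,d_0)$. Infinitely many of them are distinct, by the previous proof. \qed

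\end{document}
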